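\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cusp}{\#\Sigma^{1,1}}
\DeclareMathOperator{\imm}{Imm}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Immersions of 3-manifolds into 5-manifolds]{Geometric invariants for immersions of 3-manifolds into arbitrary 5-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the immersions of any closed 3-manifold into any 5-manifold up to regular homotopy, within each homotopy class of maps. The invariants are read off from the singularities of a generic homotopy and from double curves. This extends Juh\'asz's classification for oriented 3-manifolds in $\Real^5$. For a non-orientable source and a closed simply connected target we also determine which regular homotopy classes contain embeddings. In $\Real^5$ the only obstruction is the parity of the number of double circles with connected preimage.
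\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Smale and Hirsch \cite{Smale,Hirsch}, regular homotopy of immersions is a question about sections of a bundle of Stiefel manifolds. Wu \cite{Wu} enumerated these sections for oriented 3-manifolds in $\Real^5$, and Li \cite{Li} studied the enumeration for $n$-manifolds in $(2n-1)$-manifolds. Such a list does not say where a given immersion stands in it. For that one wants invariants that can be read off from multiple points or singular points.

Multiple points alone are not enough, since embeddings $S^3\hookrightarrow\Real^5$ occur in infinitely many regular homotopy classes \cite{HM}. Ekholm and Sz\H{u}cs \cite{ESz} recovered the Smale invariant of an immersed 3-sphere from the cusps of a singular Seifert surface. Saeki, Sz\H{u}cs and Takase \cite{SST} extended this to oriented 3-manifolds with trivial normal bundle, and Juh\'asz \cite{Juhasz} obtained a complete pair of invariants $(c,i)$ for any normal bundle. Recently Tanabe \cite{Tanabe} placed such formulas, for framable immersions, in a theory of relative Thom polynomials. The geometric classifications just mentioned assume that the source is oriented and that the target is $\Real^5$.

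We remove both assumptions. A Seifert surface need no longer exist, so we work with a generic homotopy $G\colon M^3\times I\to N^5$ between two immersions. The points where the stages of $G$ fail to be immersions form a curve, whose class we call $c(G)$. If $M$ is oriented and $c(G)=0$, we put
$$i(G)=\tfrac12\bigl(\cusp(G)-K\cdot K\bigr).$$
Here $\cusp(G)$ is the algebraic number of cusps, and $K$ is a suitably co-oriented surface that is homologous mod 2 to the singular surface of $G$. If $M$ is non-orientable, the role of $i$ is taken by $\delta(f)$, the parity of the number of double circles with connected preimage. These invariants are complete (Theorems \ref{thm:homotopy} and \ref{thm:main}). Their dependence on $G$ is given by explicit characteristic classes of maps $M\times S^1\to N$, and both $w_2(N)$ and $p_1(N)$ really affect the answer. The term $K\cdot K$ is a form of Juh\'asz's rotation difference, but it needs neither a spin structure nor a reference framed curve. The obstruction groups involved are classical; our concern is their geometric evaluation.

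We then ask which classes contain embeddings. For oriented 3-manifolds in $\Real^5$ this is the subject of \cite{HM,SST,ST}. For non-orientable ones, Wall \cite{Wall} and Rokhlin \cite{Rokhlin} proved that some embedding into $\Real^5$ exists. We show that an immersion $f$ of a non-orientable 3-manifold into $\Real^5$ is regularly homotopic to an embedding if and only if $\delta(f)=0$. Consequently every even class is the normal Euler class of an embedding, in contrast with the Whitney--Massey bound for surfaces in $\Real^4$ \cite{Massey}. Theorem \ref{thm:emb} gives the full answer for every closed simply connected target, where one more homological condition on the double curve appears. For orientable $M$ the same theorem answers the question only up to connected sum with an immersed sphere.

\section{Preliminaries}

\begin{note}
Throughout, $M$ is a closed connected 3-manifold, $N$ is a 5-manifold without boundary, and $W=M\times I$. If $M$ is orientable we fix an orientation, and orient $W$ so that $\partial W=M\times\{1\}-M\times\{0\}$. We put $\Z_0=\Z$.

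For a map $G$ of $M$, $W$ or $M\times S^1$ into $N$, let $\nu_G=G^*TN-TM$, and let $\cZ$ be the orientation local system of this virtual bundle. An immersion $f$ has a normal Euler class $\chi(f)\in H^2(M;\cZ)$. Along a homotopy we identify all coefficient systems with the initial one. For oriented $M$ define $d(\chi)\ge0$ by
$$d(\chi)\Z=\{\langle x\cup\chi,[M]\rangle : x\in H^1(M;\cZ)\}.$$
A submanifold is \emph{$\cZ$-co-oriented} if the orientation system of its normal bundle is identified with $\cZ$. Plane bundles with orientation system $\cZ$ are classified by their Euler classes. Hence every class in $H^2(\,\cdot\,;\cZ)$ is dual to a $\cZ$-co-oriented submanifold, and the same holds for relative classes.
\end{note}

The result that we generalize is the following.

\begin{thm}[Wu \cite{Wu}, Juh\'asz \cite{Juhasz}]\label{thm:J}
For oriented $M$ there is a bijection
$$(c,i)\colon\imm[M,\Real^5]\to\coprod_{c\in H^2(M;\Z)}\Z_{4d(c)}$$
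with $\chi(f)=2c(f)$. The invariant $i(f)$ is computed from a singular Seifert surface of $f$, using its signature, its cusps, and the rotation of the kernel field along the boundary of its singular set.
\end{thm}

Let $V_{n,k}$ be the space of injective linear maps $\Real^k\to\Real^n$.

\begin{lem}\label{lem:stiefel}
The space $V_{5,3}$ is simply connected. The Euler number of the cokernel maps $\pi_2(V_{5,3})$ isomorphically onto $2\Z$, and $\pi_3(V_{5,3})\cong\pi_3(SO(5))\cong\Z$. The group $GL_3\times GL_5$ acts on $\pi_2$ by the sign of the product of the determinants, and it acts trivially on $\pi_3$.
\end{lem}

\begin{proof}
The groups come from the fibration $SO(2)\to SO(5)\to V_{5,3}$, and the Euler number shows the action on $\pi_2$. For $\pi_3$ it is enough to consider the map $A\mapsto -A$, because 3 and 5 are odd. This map is covered by a right translation of $SO(5)$.
\end{proof}

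Call a homotopy $G\colon W\to N$ between immersions $f_0$ and $f_1$ \emph{regularizable} if it is homotopic rel $\partial W$ to a regular homotopy. By the Smale--Hirsch theorem, the differential is a weak equivalence from immersions to bundle monomorphisms in positive codimension. So $G$ is regularizable if and only if $df_0\sqcup df_1$ extends over $W$ to a monomorphism $TM\to G^*TN$. By Lemma \ref{lem:stiefel} the two obstructions lie in
$$H^3(W,\partial W;\cZ)\cong H^2(M;\cZ)\quad\text{and}\quad H^4(W,\partial W;\Z).$$
The first isomorphism is given by the coboundary from $M\times\{1\}$. The second group is $\Z$ if $M$ is orientable and $\Z_2$ otherwise.

The first obstruction vanishes exactly when there is a \emph{punctured extension}, that is, an extension over the complement of an open ball in the interior of $W$. Its \emph{degree} is the element of $\pi_3(V_{5,3})=\Z$ that it defines on the boundary of the ball. If $M$ is non-orientable, the degree is defined up to sign.

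Let $g_k\colon S^3\looparrowright\Real^5$ have Smale invariant $k$. We form $f\#g_k$ by placing $g_k$ in a small ball next to $f(M)$ and joining it by a thin tube to a fixed oriented disc in $M$. This changes the differential over that disc by $k\in\pi_3(V_{5,3})$, and it defines an action of $\Z$ on $\imm[M,N]$. Moving the puncture to $M\times\{0\}$, we get, with the appropriate sign convention for the degree,
\begin{equation}\label{eqn:sum}
\parbox{0.82\textwidth}{$G$ has a punctured extension of degree $k$ if and only if it is regularizable as a homotopy from $f_0\#g_k$ to $f_1$.}
\end{equation}

For a generic immersion $F$ let $\Delta(F)=\{(x,y):x\ne y,\ F(x)=F(y)\}$. This is a compact manifold with a free involution.

\begin{defn}
For a generic immersion $f\colon M\looparrowright N$, let $\delta(f)\in\Z_2$ be the parity of the number of circles of $\Delta(f)/\Z_2$ over which the double cover $\Delta(f)$ is connected.
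\end{defn}

\begin{lem}\label{lem:delta}
The number $\delta$ is a regular homotopy invariant, and $\delta(f\#g_k)\equiv\delta(f)+k\pmod 2$.
\end{lem}

\begin{proof}
The track $W\to N\times I$ of a generic regular homotopy gives a cobordism between the two double covers, so $\delta$ is invariant. Clearly $\delta(f\#g_k)=\delta(f)+\delta(g_k)$.

Following Sz\H{u}cs \cite{Szucs2}, lift $g_k$ to $\Real^6$ by a generic function $h$. The double points of the lift are the zeros of $h(x)-h(y)$, which is a section of the line bundle associated with the double cover. So their number is $\delta(g_k)$ mod 2. By \cite{Smale} this parity is the image of $k$ under $\pi_3(V_{5,3})\to\pi_3(V_{6,3})=\Z_2$. That map is onto, since $\pi_3(SO(5))\cong\pi_3(SO(6))$ and $\pi_2(SO(3))=0$.
\end{proof}

\section{The self-intersection of $\Sigma^1$}

Let $X$ be a compact 4-manifold and $B\colon T\to E$ a homomorphism between bundles of ranks 4 and 5 over $X$. We call $B$ \emph{generic} if $B$ and $B|\partial X$ are transverse to the rank strata. Kernels of dimension two occur in codimension 6. So the set $\Sigma(B)$ where $B$ is not injective is a properly embedded surface, with normal bundle $\Hom(\ker B,\coker B)$. If $X$ is closed, then $\Sigma(B)$ is dual mod 2 to $w_2(E-T)$.

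Suppose that $X$ is oriented and that $K\subset X$ is a properly embedded surface with a nowhere zero normal field along $\partial K$. We write $K\cdot K\in\Z$ for the algebraic number of zeros of a generic extension of this field. The surface $K$ need not be orientable.

\begin{lem}\label{lem:cob}
If two generic homomorphisms $B$ and $B'$ agree near $\partial X$, then $\Sigma(B)+\Sigma(B')$ is zero in $H_2(X;\Z_2)$. If $X$ is oriented, then $\Sigma(B)\cdot\Sigma(B)=\Sigma(B')\cdot\Sigma(B')$ for any normal field along the common boundary.
\end{lem}

\begin{proof}
Join $B$ to $B'$ by a generic path that is constant near $\partial X$. Since $5<6$, its singular set is a smooth cobordism in $X\times I$, and it is a product near $\partial X\times I$. This proves the first claim. The relative twisted Euler class of its normal bundle has the same value on both ends, which proves the second.
\end{proof}

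For differentials of maps, the next two lemmas are contained in \cite{Szucs,OSS,Juhasz}. We give short proofs in the form that we need.

\begin{lem}\label{lem:p1}
If $X$ is closed and oriented, then
$$\Sigma(B)\cdot\Sigma(B)=\langle p_1(E)-p_1(T),[X]\rangle.$$
\end{lem}

\begin{proof}
Write $\Sigma=\Sigma(B)$. Choose $B'\colon T\to E$ so that the induced section $b$ of $\Hom(\ker B,\coker B)$ is transverse to zero. The algebraic number of zeros of $b$ is $\Sigma\cdot\Sigma$. For small $\tau>0$ the complex homomorphism $B+\sqrt{-1}\,\tau B'$ is injective away from $\Sigma$.

Near a point of $\Sigma$, take coordinates $u$ along $\Sigma$ and $v\in\Real^2$ normal to it, and split off an invertible $3\times3$ block. What remains is a vector in $\C^2$, equal to $v+\sqrt{-1}\,\tau b(u)$ up to terms of second order in $(v,\tau)$. So the rank drops once near each zero of $b$, and nowhere else. The complex orientation of $\C^2$ is opposite to that of $\Real^2\oplus\sqrt{-1}\,\Real^2$, so the algebraic number of these points is $-\Sigma\cdot\Sigma$. By the Thom--Porteous formula it is also the value of $c_2((E-T)\otimes\C)$, which is $p_1(T)-p_1(E)$ modulo torsion.
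\end{proof}

Now let $X$ be oriented, and let $F\colon X\to N$ be a generic map whose restriction to $\partial X$ is an immersion. Put $\Sigma(F)=\Sigma(dF)$. The \emph{cusps} of $F$ are the finitely many interior points where $\ker dF$ is tangent to $\Sigma(F)$. A local non-zero section of $\ker dF$ projects to a normal field of $\Sigma(F)$ with a transverse zero at the cusp. The sign of this zero is the \emph{sign of the cusp}. It does not change if we reverse the section. Let $\cusp(F)$ be the sum of these signs.

Along $\partial\Sigma(F)$ the kernel is transverse to $\partial X$, so it is trivial and projects to a nowhere zero normal field. We always use this field for self-intersections. It is defined up to sign on each circle. The sign is irrelevant, because circles in $\partial X$ have orientable normal bundles.

\begin{lem}\label{lem:cusp}
$\cusp(F)=\Sigma(F)\cdot\Sigma(F)$.
\end{lem}

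\begin{proof}
Pull the normal bundle back to the double cover of $\Sigma(F)$ formed by the unit vectors of $\ker dF$. This doubles the relative Euler number. The tautological vector projects to a section that has two zeros over each cusp, both with the sign of that cusp.
\end{proof}

\section{The invariants}

Let $G\colon W\to N$ be a homotopy between immersions $f_0$ and $f_1$. Write $dG=(A,\partial G/\partial t)$, where $A\colon TM\to G^*TN$. We call $G$ \emph{generic} if it is a generic map and $A$ is transverse to the rank strata. This can be achieved by a small perturbation rel $\partial W$. Then $A$ fails to be injective along a closed curve $\Gamma\subset\Sigma(G)$ in the interior of $W$.

Over $W\setminus\Gamma$ we have the plane bundle $\coker A$, with orientation system $\cZ$. The vector $\partial G/\partial t$ gives a section $s$ of it. The zero set of $s$ is $\Sigma(G)\setminus\Gamma$, which is therefore $\cZ$-co-oriented. On a small sphere linking $\Gamma$, the bundle $\coker A$ is isomorphic to $TS^2$. We $\cZ$-co-orient $\Gamma$ by requiring its Euler number there to be $+2$.

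\begin{defn}
Let $c(G)\in H^3(W,\partial W;\cZ)\cong H^2(M;\cZ)$ be the class dual to $\Gamma$.
\end{defn}

Take a cell decomposition of $W$ in general position, and write $\partial^*$ for the coboundary. Intersection with $\Sigma(G)$ and with $\Gamma$ defines cochains $\sigma\in C^2(W;\cZ)$ and $\gamma\in C^3(W,\partial W;\cZ)$. Computing the Euler number of $\coker A$ on the boundary of a 3-cell in two ways, we get
\begin{equation}\label{eqn:cochain}
\partial^*\sigma=2\gamma.
\end{equation}

\begin{prop}\label{prop:c}
The class $c(G)$ is the first obstruction to regularizing $G$. It depends only on the homotopy class of $G$ rel $\partial W$, it is additive under concatenation, and
$$\chi(f_1)=\chi(f_0)+2c(G).$$
For fixed $f_0$ it takes every value as $f_1$ and $G$ vary.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stiefel}, a sphere linking $\Gamma$ gives a generator of $\pi_2(V_{5,3})$. So $\gamma$ is the obstruction cocycle of the restriction of $A$ to the 2-skeleton. This gives invariance and additivity. The formula follows from \eqref{eqn:cochain}, since $\sigma$ represents $\chi(f_j)$ on $M\times\{j\}$. Finally, we may change $df_0$ on the 2-cells of $M$ by any cocycle. The result extends over the 3-cells, and it is homotopic to the differential of an immersion.
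\end{proof}

\begin{defn}
A properly embedded $\cZ$-co-oriented surface $K\subset W$ is \emph{admissible} for $G$ if it agrees with $\Sigma(G)$ near $\partial W$, including the co-orientation, and $K+\Sigma(G)$ is zero in $H_2(W;\Z_2)$.
\end{defn}

\begin{prop}\label{prop:i}
Let $M$ be oriented. An admissible surface exists if and only if $c(G)=0$. For a suitable choice of the generator of $\pi_3(V_{5,3})$, the set
$$\{\cusp(G)-K\cdot K : K\text{ is admissible}\}$$
consists exactly of the numbers $2k$, where $k$ is the degree of a punctured extension. If it is not empty, then it is a coset of $4d(\chi(f_0))\Z$.
\end{prop}

\begin{proof}
Let $A'$ be a punctured extension of degree $k$. We may assume that $A'=A$ near $\partial W$. Choose a generic section $s'$ of $\coker A'$ that equals $s$ near $\partial W$ and has no zeros on the boundary of the ball. Let $K'$ be its zero set. Together with a lift of $s'$, the map $A'$ defines a homomorphism $TW\to G^*TN$ off the ball, equal to $dG$ near $\partial W$. Extend it over the ball to a generic homomorphism $B'$. Then $\Sigma(B')=K'\sqcup\Sigma_0$, where $\Sigma_0$ is a closed surface in the ball. By Lemmas \ref{lem:cob} and \ref{lem:cusp}, the surface $K'$ is admissible and
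$$\cusp(G)=K'\cdot K'+\Sigma_0\cdot\Sigma_0.$$
On the boundary of the ball, $B'$ is a map to $V_{5,4}\simeq SO(5)$ of class $k$. Use it as a clutching function. We get a bundle $E$ over $S^4$ and a homomorphism from the trivial 4-plane bundle to $E$ with singular set $\Sigma_0$. The generator of $\pi_3(SO(5))$ has Pontrjagin number $\pm2$, so Lemma \ref{lem:p1} gives $\Sigma_0\cdot\Sigma_0=\pm2k$ with a universal sign. We fix the generator so that the sign is $+$. Thus
\begin{equation}\label{eqn:k}
\cusp(G)-K'\cdot K'=2k.
\end{equation}

Next consider two $\cZ$-co-oriented surfaces $K_1$ and $K_2$ that agree with $\Sigma(G)$ near $\partial W$. They differ by a class $x\in H^2(W,\partial W;\cZ)\cong H^1(M;\cZ)$, and every $x$ occurs. The square of this relative class is zero, and $K_1$ is dual to $\chi(f_0)\in H^2(W;\cZ)$. Hence
\begin{equation}\label{eqn:diff}
K_2\cdot K_2-K_1\cdot K_1=\pm2\langle x\cup\chi(f_0),[M]\rangle.
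\end{equation}
If $K_1$ is admissible, then $K_2$ is admissible exactly when $x$ vanishes mod 2, that is, when $x$ is divisible by 2. This proves the last assertion.

Finally, let $K$ be any admissible surface and $\kappa$ its intersection cocycle. By admissibility, $\sigma-\kappa=2y+\partial^*v$ for some cochains $y$ and $v$ that vanish on $\partial W$. Cochain groups are torsion free, so \eqref{eqn:cochain} gives $\gamma=\partial^*y$. Hence $c(G)=0$. Change $A$ inside the 2-cells by $-y$. The new obstruction cocycle is zero, so we obtain a punctured extension $A'$. Choose $s'$ as above with $s'=s$ on the 1-skeleton. By Lemma \ref{lem:stiefel}, the intersection cocycle of $K'$ is $\sigma-2y=\kappa+\partial^*v$. So $K\cdot K=K'\cdot K'$ by \eqref{eqn:diff}, and \eqref{eqn:k} shows that $\cusp(G)-K\cdot K$ is twice the degree of $A'$.
\end{proof}

\begin{defn}
If $M$ is oriented and $c(G)=0$, choose an admissible surface $K$ and put
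$$i(G)=\tfrac12\bigl(\cusp(G)-K\cdot K\bigr)\in\Z_{2d(\chi(f_0))}.$$
\end{defn}

\begin{rem}
Suppose that $f_0$ and $f_1$ bound generic maps $F_j\colon X_j\to N$ of compact oriented 4-manifolds, which fit with $G$ to a smooth map $F$ of $X=X_0\cup W\cup-X_1$. Lemmas \ref{lem:p1} and \ref{lem:cusp} and the signature theorem give
$$\cusp(G)=\Bigl[3\operatorname{sign}(X_j)+\cusp(F_j)\Bigr]_{j=0}^{j=1}+\langle F^*p_1(N),[X]\rangle.$$
For $N=\Real^5$ this turns $i(G)$ into a Seifert surface formula as in \cite{Juhasz}, with $K\cdot K$ as the rotation difference.
\end{rem}

\section{Connected sums and completeness of the invariants}

\begin{thm}\label{thm:homotopy}
Let $G$ be a generic homotopy between immersions $f_0,f_1\colon M\looparrowright N$.
\begin{enumerate}
\item If $M$ is oriented, then $G$ is regularizable if and only if $c(G)=0$ and $i(G)=0$.
\item If $M$ is non-orientable, then $G$ is regularizable if and only if $c(G)=0$ and $\delta(f_0)=\delta(f_1)$.
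\end{enumerate}
\end{thm}

\begin{proof}
The homotopy is regularizable exactly when it has a punctured extension of degree zero. So (1) follows from Proposition \ref{prop:i}.

The conditions in (2) are necessary by Proposition \ref{prop:c} and Lemma \ref{lem:delta}. Suppose that they hold, and take a punctured extension, of degree $k$. By \eqref{eqn:sum}, $f_1$ is regularly homotopic to $f_0\#g_k$. So $k$ is even by Lemma \ref{lem:delta}. Thus the second obstruction, which is the class of $k$ in $H^4(W,\partial W;\Z)=\Z_2$, vanishes.
\end{proof}

It remains to see how the invariants depend on $G$. A \emph{loop at $f$} is a map $\Lambda\colon M\times S^1\to N$ that restricts to $f$ over the base point of $S^1$. We also regard it as a homotopy from $f$ to itself. Put $\epsilon(\Lambda)=1$ if $\Lambda(\{x\}\times S^1)$ reverses the orientation of $N$, and $\epsilon(\Lambda)=0$ otherwise. Let $\beta\colon H^1(M;\Z_2)\to H^2(M;\cZ)$ be the Bockstein homomorphism.

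\begin{lem}\label{lem:loop}
For a generic loop $\Lambda$ at an immersion $f$,
\begin{equation}\label{eqn:cloop}
c(\Lambda)=\beta\bigl(w_2(\nu_\Lambda)/[S^1]\bigr)-\epsilon(\Lambda)\chi(f).
\end{equation}
If $M$ is oriented, the numbers $\frac12(\cusp(\Lambda)-K\cdot K)$ with $K$ admissible are exactly the numbers
\begin{equation}\label{eqn:period}
\tfrac12\langle\Lambda^*p_1(N)-e^2,[M\times S^1]\rangle,
\end{equation}
where $e\in H^2(M\times S^1;\cZ)$ satisfies $e|M=\chi(f)$ and $e\equiv w_2(\nu_\Lambda)\pmod 2$.
\end{lem}

\begin{proof}
Use a product cell decomposition of $W$. On $M\times\{0\}$ the cochain $\sigma$ is a cocycle $\sigma_0$ representing $\chi(f)$, and on $M\times\{1\}$ it is $(-1)^{\epsilon(\Lambda)}\sigma_0$. Its values on the vertical 2-cells form a 1-cochain $a$ of $M$. By \eqref{eqn:cochain}, the class $c(\Lambda)$ is represented by $-\epsilon(\Lambda)\sigma_0\pm\frac12\partial^*a$. The closed surface $\Sigma(\Lambda)\subset M\times S^1$ is dual to $w_2(\nu_\Lambda)$, so the reduction of $a$ represents $w_2(\nu_\Lambda)/[S^1]$. Since $2\beta=0$, this proves \eqref{eqn:cloop}.

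An admissible surface closes up in $M\times S^1$. Its dual class $e$ satisfies the two conditions, and $K\cdot K=\langle e^2,[M\times S^1]\rangle$. Conversely, given $e$, take a plane bundle with Euler class $e$. It restricts to $\nu_f$ on $M$, so we can extend $s$ from a neighborhood of $M$ to a generic section of it. Cut the zero set along $M$. The result is admissible, because $H_2(W;\Z_2)\to H_2(M\times S^1;\Z_2)$ is injective. Finally, $\cusp(\Lambda)=\langle\Lambda^*p_1(N),[M\times S^1]\rangle$ by Lemmas \ref{lem:p1} and \ref{lem:cusp}.
\end{proof}

Every map $M\to N$ is homotopic to an immersion \cite{LP}. Fix an immersion $f_*$, and let $\imm[M,N]_{f_*}$ be the set of regular homotopy classes of immersions homotopic to it.

\begin{defn}
The loops at $f_*$ act on $H^2(M;\cZ)$ by
$$\Lambda\cdot c=(-1)^{\epsilon(\Lambda)}c+\beta\bigl(w_2(\nu_\Lambda)/[S^1]\bigr)-\epsilon(\Lambda)\chi(f_*).$$
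Let $\cW$ be the set of orbits. The \emph{Wu invariant} $c(f)\in\cW$ is the orbit of $c(G)$, where $G$ is a generic homotopy from $f_*$ to $f$.

For oriented $M$, let $n(f)\ge0$ be the greatest common divisor of the numbers \eqref{eqn:period}, taken over all loops $\Lambda$ at $f$ and all allowed classes $e$. The constant loop shows that $n(f)$ divides $2d(\chi(f))$.
\end{defn}

\begin{thm}\label{thm:main}
Let $M$ be any closed connected 3-manifold and $N$ any 5-manifold without boundary. The Wu invariant is a well defined surjection $c\colon\imm[M,N]_{f_*}\to\cW$.
\begin{enumerate}
\item Let $M$ be oriented. If $c(f')=c(f)$, then there is a generic homotopy $G$ from $f$ to $f'$ with $c(G)=0$. The map
$$[f']\mapsto\tfrac12\bigl(\cusp(G)-K\cdot K\bigr)\bmod n(f)$$
is independent of the choice of such a $G$ and of the admissible surface $K$. It is a bijection from $c^{-1}(c(f))$ onto $\Z_{n(f)}$.
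\item If $M$ is non-orientable, then $(c,\delta)\colon\imm[M,N]_{f_*}\to\cW\times\Z_2$ is a bijection.
\end{enumerate}
\end{thm}

\begin{proof}
Two homotopies from $f_*$ to $f$ differ by a loop $\Lambda$ at $f_*$. Transport along $\Lambda$ multiplies the coefficients by $(-1)^{\epsilon(\Lambda)}$. So additivity and \eqref{eqn:cloop} give $c(\Lambda*G)=\Lambda\cdot c(G)$. Hence $c(f)$ is well defined, and $c(f)=c(f')$ exactly when some homotopy $G$ from $f$ to $f'$ has $c(G)=0$. Surjectivity follows from Proposition \ref{prop:c}. By \eqref{eqn:sum}, the fibers of $c$ are the orbits of the action $[f]\mapsto[f\#g_k]$ of $\Z$.

Let $M$ be oriented. By \eqref{eqn:sum}, an integer $k$ fixes $[f]$ exactly when some loop at $f$ has a punctured extension of degree $k$. By Proposition \ref{prop:i} and Lemma \ref{lem:loop}, these integers are the numbers \eqref{eqn:period}. So the stabilizer of $[f]$ is $n(f)\Z$. For any $G$ and $K$ as in (1), Proposition \ref{prop:i} and \eqref{eqn:sum} give $[f']=[f\#g_k]$ with $2k=\cusp(G)-K\cdot K$. This proves (1).

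In (2), injectivity follows from Theorem \ref{thm:homotopy} and surjectivity from Lemma \ref{lem:delta}.
\end{proof}

\begin{cor}\label{cor:spin}
Suppose that $N$ is spin and that $p_1(N)$ vanishes on $H_4(N;\Z)$. Then the regular homotopy classes in each homotopy class of maps $M\to N$ correspond bijectively to
$$\coprod_{c\in H^2(M;\Z)}\Z_{4d(c)}\qquad\text{or}\qquad H_1(M;\Z)\times\Z_2,$$
according as $M$ is orientable or not.
\end{cor}

\begin{proof}
Every 3-manifold has $\bar w_2=w_2+w_1^2=0$. Hence $\chi(f_*)$ is divisible by 2, and by Proposition \ref{prop:c} we may choose $f_*$ with $\chi(f_*)=0$. Also $w_2(\nu_\Lambda)=0$ and $\epsilon(\Lambda)=0$ for every loop, so $\cW=H^2(M;\cZ)\cong H_1(M;\Z)$. Let $\alpha$ generate $H^1(S^1;\Z)$. For oriented $M$ the classes $e$ are $\chi(f)\times1+2x\times\alpha$ with $x\in H^1(M;\Z)$. Thus $n(f)=2d(\chi(f))=4d(c(f))$.
\end{proof}

For $N=\Real^5$ and oriented $M$ we recover the classification in Theorem \ref{thm:J}. The next two examples show the effect of $w_2(N)$ and of $p_1(N)$.

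\begin{ex}
Let $N$ be closed, simply connected and not spin. Let $M$ be oriented and $f$ null-homotopic. Given $x\in H^1(M;\Z)=[M,S^1]$, consider the loop $M\times S^1\to S^1\times S^1\to S^2\to N$, where the middle map has degree one and $w_2(N)$ is non-zero on the sphere. For this loop $e=\chi(f)\times1+x\times\alpha$ is allowed. Since $H^4(N;\Z)=0$, we get $n(f)=d(\chi(f))$, which is half of the value for $\Real^5$.
\end{ex}

\begin{ex}
Let $M=S^1\times S^2$ and $N=\C P^2\times\Real$. Suppose that $f$ has degree $a$ and normal Euler number $b$ on $S^2$. Every pair with $a\equiv b\pmod2$ occurs. Loops at $f$ can have any degree $k$ on $S^1\times S^1$, and $e$ can take any value $l\equiv k\pmod2$ there. The number \eqref{eqn:period} is $\pm(3ak-bl)$, so
$$n(f)=\gcd(3a-b,\,2b).$$
For $a=2$ and $b=0$ there are just six regular homotopy classes, although the normal bundle is trivial.
\end{ex}

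\section{Embeddings into simply connected 5-manifolds}

In this section $N$ is closed, simply connected and oriented. Let $R=\Z$ if $M$ is orientable, and $R=\Z_2$ otherwise. Coefficients are in $R$ unless stated otherwise. When $R=\Z$, all manifolds and plane bundles below are understood to be compatibly oriented.

For a generic immersion $F$ of codimension two, we regard $\Delta(F)$ as an $R$-chain in the source by means of the first projection. Its image under $F$ is zero as a mod 2 chain. In particular, if $\partial S=\Delta(f)$, then $f(S)$ is a mod 2 cycle.

\begin{thm}\label{thm:emb}
For a generic immersion $f\colon M\looparrowright N$ the following are equivalent.
\begin{enumerate}
\item For some $k$, the immersion $f\#g_k$ is regularly homotopic to an embedding.
\item The curve $\Delta(f)$ bounds an $R$-chain $S$ in $M$ such that $f(S)$ is zero in $H_2(N;\Z_2)$.
\end{enumerate}
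If $M$ is non-orientable, then $f$ itself is regularly homotopic to an embedding if and only if {\rm(2)} holds and $\delta(f)=0$.
\end{thm}

We will obtain the embedding from some other embedded 3-manifold by surgery inside $N$. Ambient surgery in these dimensions was used by Sunukjian \cite{Sunukjian} to construct concordances of surfaces. The bordism argument in Lemma \ref{lem:local} is of the kind used by Cochran \cite{Cochran} for 4-manifolds in $S^5$. Lemma \ref{lem:defect}(1) is a relative form of the double point formula \cite{Herbert}.

\begin{defn}
Let $M'\subset N$ be a closed 3-dimensional submanifold. A \emph{formal cobordism} from $M'$ to $f$ consists of a compact connected 4-manifold $V$ with $\partial V=M'\sqcup M$, a map $F\colon V\to N$, a plane bundle $\nu$ over $V$, and a spin structure on $TV\oplus\nu-F^*TN$. On the two ends we require $F$ to be the inclusion and $f$, the bundle $\nu$ to be the normal bundle, and the spin structure to come from the differential.

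Let $D\nu$ and $S\nu$ be the disc and circle bundles. Extend $F$ to $\hat F\colon D\nu\to N$ so that $D\nu|M'$ is mapped onto a tubular neighborhood. The Thom classes $U_{M'}\in H^2(N,N\setminus M')$ and $U_\nu$ give a class
$$\hat F^*U_{M'}-U_\nu\in H^2(D\nu,S\nu|M').$$
It vanishes on the pair $(D\nu|M',S\nu|M')$, whose first cohomology is zero. So it comes from a unique class $z\in H^2(D\nu,D\nu|M')=H^2(V,M')$, which we call the \emph{defect}.
\end{defn}

To evaluate $z$ on a relative 2-cycle $Z$, push $Z$ along a generic section of $\nu$ that has no zeros on $\partial Z$, and map it to $N$ by $\hat F$. Then $z(Z)$ is the intersection number of this chain with $M'$, minus the number of zeros of the section.

\begin{lem}\label{lem:defect}
{\rm(1)} If the formal cobordism comes from a generic immersed cobordism $F\colon V\looparrowright N\times I$, then $z$ is dual to $\pm[\Delta(F)]\in H_2(V,M)$.

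{\rm(2)} If $z=0$, then the defect remains zero after an embedded cobordism $T\subset N\times I$ is glued to the end $M'$.
\end{lem}

\begin{proof}
In (1), the intersection number with $M'$ can be computed in $N\times I$, as the intersection number with $F(V)$. The pushed cycle meets $F(V)$ at the zeros of the section and at the points of $Z\cap\Delta(F)$.

In (2), compute the intersection number with the new end as the intersection number with $T$. The part of the cycle in $T$ contributes its number of zeros because $T$ is embedded. The part in $V$ does so because $z=0$.
\end{proof}

\begin{prop}\label{prop:surgery}
If there is a formal cobordism with zero defect from a non-empty submanifold $M'$ to $f$, then condition {\rm(1)} of Theorem \ref{thm:emb} holds.
\end{prop}

\begin{proof}
First we simplify the exterior $X$ of $M'$. By surgeries along ambient 1-handles we make $M'$ connected, and also non-orientable if $R=\Z_2$. Since $N$ is simply connected, $\pi_1(X)$ is generated by finitely many meridians. Surgery along a 1-handle that follows the paths defining two of them adds a relation making them equal up to inversion. So we can arrange that $\pi_1(X)$ is generated by the boundary of one meridian disc $\mu$. The defect is still zero, by Lemma \ref{lem:defect}.

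The group $\pi_2(N,X)$ is generated by the $\pi_1(X)$-translates of $\mu$, and $\partial\mu$ acts as conjugation by $\mu$. So $\mu$ alone generates it. If $M'$ is non-orientable, sliding $\mu$ around an orientation reversing loop shows that $\mu=\mu^{-1}$. Hence intersection with $M'$ is an isomorphism
\begin{equation}\label{eqn:pi2}
\pi_2(N,X)\cong R.
\end{equation}

Next we simplify $V$. We can do surgery on any orientation preserving circle in $V$ and keep a formal cobordism with zero defect. Indeed, the trace of the surgery is homotopy equivalent to $V$ with a 2-cell attached. The map $F$ extends over this cell because $\pi_1(N)=1$, and $\nu$ extends because $w_1(\nu)=w_1(V)$. The defect is then defined on the trace, and it is a multiple of the class of the new cell. Twisting the trivialization of $\nu$ along the circle changes this multiple by one, so we can make it zero. We then frame the circle so that the spin structure extends.

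Choose a handle decomposition of $V$ on $M'$ without 0- and 4-handles. The core of each 1-handle can be closed up in a collar of $M'$ to an orientation preserving circle. Surgery on this circle, with either framing, replaces the 1-handle by a 2-handle. We do the same from the end $M$ for the 3-handles. Thus we may assume that $V$ consists of $M'\times I$ and 2-handles.

Now we attach these handles inside $N$. Consider a handle with core $D$ and framing $(t_1,t_2)$, and let $(n_1,n_2)$ trivialize $\nu|D$. Push $D$ along $n_1$. The resulting disc in $N$ has intersection number $z(D)=0$ with $M'$, so by \eqref{eqn:pi2} it is homotopic into $X$ rel boundary. By general position, $F|D$ is therefore homotopic rel $\partial D$ to an embedded disc $E$ that leaves $M'$ in the direction $n_1$ and is otherwise disjoint from $M'$. The discs for different handles can be taken disjoint.

Along $\partial E$, the vectors $(t_1,t_2,n_2)$ frame the normal bundle of $E$. Over $\partial D$ the spin structure is given by the isomorphism $TV\oplus\nu\cong TN\oplus\Real$ that sends the collar direction to $\Real$. After a quarter turn in the plane spanned by $n_1$ and $\Real$, this isomorphism maps $TD$ to $TE$, maps $n_1$ into $\Real$, and maps $(t_1,t_2,n_2)$ to the frame above. The spin structure extends over $D$, and $\pi_1(SO(3))\cong\pi_1(SO(6))$. So the frame extends over $E$.

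Thicken each $E$ in the directions $t_1,t_2$ and do ambient surgery. The trace is an embedding $F'\colon V\hookrightarrow N\times I$, and its far end is an embedding $g\colon M\hookrightarrow N$. Over each core, the normal bundle of $F'$ is spanned by $n_2$ and the vertical direction, into which $n_1$ turns. Since $V$ retracts to the union of $M'$ and the cores, the projection of $F'$ to $N$ is homotopic to $F$ rel $M'$, and the normal bundle of $F'$ is isomorphic to $\nu$ rel $M'$. The spin structures correspond because $H^1(V,M';\Z_2)=0$.

Restricting to $M$, we get a homotopy $G$ from $f$ to $g$ and an isomorphism $\nu_f\cong\nu_g$. Under these, the isomorphisms $TM\oplus\nu_f\cong f^*TN$ and $TM\oplus\nu_g\cong g^*TN$ are homotopic over the 1-skeleton. As $\pi_2(SO(5))=0$, they are homotopic over the 2-skeleton. Hence $c(G)=0$, and \eqref{eqn:sum} gives (1).
\end{proof}

The next lemma will let us remove a defect that is concentrated over a ball in $N$.

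\begin{lem}\label{lem:local}
Let $L$ be a closed connected 3-manifold, oriented if $R=\Z$ and non-orientable if $R=\Z_2$. Let $\nu$ be a plane bundle over $L$ with a spin structure on $TL\oplus\nu$, and let $\lambda\in H^1(S\nu)$ take the value 1 on the fiber. Then there is a spin preserving embedding $D\nu\hookrightarrow S^5$ under which $\lambda$ is the linking number with $L$.
\end{lem}

\begin{proof}
We have $\Omega_4^{\rm Spin}(K(R,1))\cong\Z$, detected by the signature, since the reduced group is $\Omega_3^{\rm Spin}=0$ or $\Omega_3^{{\rm Pin}^-}=0$; see \cite{KT}. The manifold $S\nu=\partial D\nu$ has signature zero. So $-S\nu$ bounds a connected spin manifold $X$ over which $\lambda$ extends. By surgery on circles we make $\lambda\colon\pi_1(X)\to R$ an isomorphism. The fiber then generates $\pi_1(X)$, so the closed spin manifold $Y=D\nu\cup X$ is simply connected.

By the Thom isomorphism, $H_2(Y,X;\Z)\cong R$, generated by a fiber disc. This group maps isomorphically onto $H_1(X;\Z)$, so $H_2(X;\Z)\to H_2(Y;\Z)$ is onto. The map $\pi_2(X)\to H_2(X;\Z)$ is onto as well, because $H_2(K(R,1);\Z)=0$. Homotopic embedded 2-spheres in a simply connected 5-manifold are isotopic \cite{Haefliger,KST}. Therefore every embedded 2-sphere in $Y$ is isotopic into the interior of $X$. Surgery on a sphere there leaves $D\nu$ and its spin structure untouched, and it preserves the above properties of $X$.

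By Smale \cite{Smale5}, every closed simply connected spin 5-manifold bounds a 6-ball with 3-handles attached. So a sequence of surgeries on 2-spheres turns $Y$ into $S^5$. We perform them one at a time inside $X$. At the end, $\lambda$ is a class on the exterior of $L$ with value 1 on the meridian, so it is the linking number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Condition (2) is not affected by a sum with $g_k$, since the new double curve lies in a disc of $M$ that is mapped into a ball. It is also invariant under regular homotopy. To see this, let $\Delta$ be the double surface of the track of a generic regular homotopy $G$, and let $S_0$ be a chain for $f_0$. Let $S_1$ be the sum of $S_0$ and the projection of $\Delta$ to $M$. Then $S_0\times\{0\}+\Delta-S_1\times\{1\}$ is a null-homologous cycle in $W$, and its image under $G$ is $f_0(S_0)+f_1(S_1)$ mod 2. Embeddings satisfy (2) with $S=0$, so (1) implies (2).

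Now assume (2). We construct a formal cobordism with zero defect in three steps.

\emph{Step 1: an immersed cobordism.} A neighborhood of a double circle of $f$ is a $\C^2$-bundle, and it meets $f(M)$ in $\{z_1z_2=0\}$ in each fiber. Since $N$ is oriented, the monodromy can be taken in the group generated by complex conjugation and the exchange of the coordinates. If $R=\Z$, conjugation does not occur. So we can replace $\{z_1z_2=0\}$ by $\{z_1z_2=\tau\}$ for small $\tau>0$. This gives a submanifold $M'\subset N$ in the class $f_*[M]\in H_3(N)$.

As $N$ is simply connected, its third oriented or unoriented bordism group is $H_3(N;R)$. So there is a connected bordism $F\colon V\to N$ from $M'$ to $f$. By surgery on circles we make $\pi_1(V)$ trivial if $R=\Z$, and of order two if $R=\Z_2$.

We try to extend the differentials on $\partial V$ to a monomorphism $TV\to F^*TN\oplus\Real$. The inclusion $V_{5,3}\to V_{6,4}$ is an isomorphism on $\pi_j$ for $j\le3$. So the first obstruction lies in $H^3(V,\partial V;\cZ)\cong H_1(V;\Z)$, and it is the class of the singular curve of a generic homomorphism. If $R=\Z$, it vanishes. If $R=\Z_2$, it is detected by the value of $w_1(V)$ on that curve. This value is invariant under bordism rel boundary. For the constant map of $\Real P^4$ it is $\langle w_1\bar w_3,[\Real P^4]\rangle=1$. So we can make it zero by taking a connected sum with $\Real P^4$, if necessary, before the surgeries.

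We remove the second obstruction by replacing $f$ with a suitable $f\#g_k$, which affects neither (1) nor (2). The Smale--Hirsch theorem now gives a generic immersed cobordism $V\looparrowright N\times I$ from $M'$ to $f$.

\emph{Step 2: moving the defect into a ball.} Cap off the double surface of this cobordism with $S$. By Lemma \ref{lem:defect} we obtain a class $a\in H_2(V)$ whose image in $H_2(V,M)$ is dual to $z$. By (2), $F_*a$ vanishes mod 2.

If $R=\Z$, we can arrange that $F_*a=0$ as follows. Write $F_*a=2[x]$ with $x\colon S^2\to N$, and let $u\in H^2(N)$ be dual to $M'$. Take the $S^2$-bundle $p\colon P\to S^2$ with $w_2(P)=p^*x^*(u+w_2(N))$, and let $b\in H_2(P)$ be the class of a section. Equip $P$ with the map $x\circ p$ and the plane bundle with Euler class $p^*x^*u+2PD(b)$. The required spin structure exists, and the defect of $P$ is dual to $-2b$. So passing to the formal cobordism $V\#P$ replaces $a$ by $a-2b$, whose image in $H_2(N)$ is zero.

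Represent $a$ by a closed connected surface $J$ in the interior of $V$. If $R=\Z_2$, add a local projective plane and a tube, so that $J$ is non-orientable and contains an orientation reversing loop of $V$. In both cases
$$[J,N]\cong H^2(J;\pi_2(N))\cong H_2(N;R),$$
so $F|J$ is null-homotopic. After a homotopy rel $\partial V$, the map $F$ sends a tubular neighborhood $Q$ of $J$ into a ball $B\subset N$ away from $M'$. Let $V_0=V\setminus\operatorname{int}Q$ and $L=\partial Q$. Both are connected, $L$ is non-orientable if $R=\Z_2$, and $z$ restricts to zero in $H^2(V_0,M')$.

\emph{Step 3: embedding $L$.} Working over $V_0$, consider the class
$$\zeta=\hat F^*U_{M'}-U_\nu\in H^2\bigl(D\nu,\,S\nu|(M'\sqcup L)\bigr).$$
Its image in $H^2(D\nu,S\nu|M')$ is zero. So $\zeta=-\partial^*\lambda$ for some $\lambda\in H^1(S\nu|L)$. Restriction to a fiber over $L$ shows that $\lambda$ has the value 1 on the fiber circle. Since $TN|B$ is trivial, we have a spin structure on $TL\oplus\nu|L$. Embed $D\nu|L$ into $B$ by Lemma \ref{lem:local}, and deform $\hat F$ inside $B$ so that it agrees with this embedding.

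The Thom class $U_L$ is the coboundary of the linking number with $L$. Hence $\hat F^*U_L=\partial^*\lambda$, and
$$\hat F^*(U_{M'}+U_L)-U_\nu=\zeta+\partial^*\lambda=0.$$
So $V_0$ is a formal cobordism with zero defect from $M'\sqcup L$ to $f$. Proposition \ref{prop:surgery} gives (1).

Finally, let $M$ be non-orientable. Embeddings have $\delta=0$, so the stated conditions are necessary. If they hold, then $f\#g_k$ is regularly homotopic to an embedding for some $k$. This embedding has the same invariants $c$ and $\delta$ as $f$, so it is regularly homotopic to $f$ by Theorem \ref{thm:main}.
\end{proof}

\begin{cor}
Let $M$ be non-orientable. An immersion $f\colon M\looparrowright\Real^5$ is regularly homotopic to an embedding if and only if $\delta(f)=0$. The Wu invariant is a bijection from the set of regular homotopy classes of embeddings onto $H^2(M;\cZ)\cong H_1(M;\Z)$. The normal Euler classes of embeddings are exactly the classes divisible by 2.
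\end{cor}

\begin{proof}
A generic regular homotopy in $S^5$ misses a given point, so we may take $N=S^5$. By the double point formula \cite{Herbert}, $\Delta(f)$ is dual mod 2 to $w_2(\nu_f)=\bar w_2(M)=0$. Since $H_2(S^5;\Z_2)=0$, condition (2) always holds. Now apply Theorem \ref{thm:emb}, Corollary \ref{cor:spin} and Proposition \ref{prop:c}.
\end{proof}

For example, $\Real P^2\times S^1$ embeds into $\Real^5$ with any prescribed even normal Euler number along $\Real P^2$. For $\Real P^2\subset\Real^4$ only the values $\pm2$ occur \cite{Massey}.

\begin{rem}
For orientable $M$, Theorem \ref{thm:emb} determines the Wu invariants of embeddings, but not the values of $i$ that they realize. In $\Real^5$ those values are governed by Rokhlin invariants \cite{HM,ST}. We do not determine them for other targets.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Cochran}
T.~Cochran, \emph{Embedding 4-manifolds in $S^5$}, Topology \textbf{23} (1984), 257--269.

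\bibitem{ESz}
T.~Ekholm and A.~Sz\H{u}cs, \emph{Geometric formulas for Smale invariants of codimension two immersions}, Topology \textbf{42} (2003), 171--196.

\bibitem{Haefliger}
A.~Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. \textbf{36} (1961), 47--82.

\bibitem{Herbert}
R.~J. Herbert, \emph{Multiple points of immersed manifolds}, Mem. Amer. Math. Soc. \textbf{34} (1981), no.~250.

\bibitem{Hirsch}
M.~W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{HM}
J.~F. Hughes and P.~M. Melvin, \emph{The Smale invariant of a knot}, Comment. Math. Helv. \textbf{60} (1985), 615--627.

\bibitem{Juhasz}
A.~Juh\'asz, \emph{A geometric classification of immersions of 3-manifolds into 5-space}, Manuscripta Math. \textbf{117} (2005), 65--83.

\bibitem{KT}
R.~C. Kirby and L.~R. Taylor, \emph{Pin structures on low-dimensional manifolds}, Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. \textbf{151} (1990), 177--242.

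\bibitem{KST}
D.~Kosanovi\'c, R.~Schneiderman, and P.~Teichner, \emph{Homotopy versus isotopy: 2-spheres in 5-manifolds}, arXiv:2312.16905.

\bibitem{Li}
B.~H. Li, \emph{On classification of immersions of $n$-manifolds in $(2n-1)$-manifolds}, Comment. Math. Helv. \textbf{57} (1982), 135--144.

\bibitem{LP}
B.~H. Li and F.~P. Peterson, \emph{On immersions of $k$-manifolds in $(2k-1)$-manifolds}, Proc. Amer. Math. Soc. \textbf{83} (1981), 159--162.

\bibitem{Massey}
W.~S. Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. \textbf{31} (1969), 143--156.

\bibitem{OSS}
T.~Ohmoto, O.~Saeki, and K.~Sakuma, \emph{Self-intersection class for singularities and its application to fold maps}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3825--3838.

\bibitem{Rokhlin}
V.~A. Rokhlin, \emph{The embedding of non-orientable three-manifolds into five-dimensional Euclidean space}, Dokl. Akad. Nauk SSSR \textbf{160} (1965), 549--551.

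\bibitem{SST}
O.~Saeki, A.~Sz\H{u}cs, and M.~Takase, \emph{Regular homotopy classes of immersions of 3-manifolds into 5-space}, Manuscripta Math. \textbf{108} (2002), 13--32.

\bibitem{ST}
O.~Saeki and M.~Takase, \emph{Spin structures and codimension two embeddings of 3-manifolds up to regular homotopy}, Trans. Amer. Math. Soc. \textbf{354} (2002), 5049--5061.

\bibitem{Smale}
S.~Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. \textbf{69} (1959), 327--344.

\bibitem{Smale5}
S.~Smale, \emph{On the structure of 5-manifolds}, Ann. of Math. \textbf{75} (1962), 38--46.

\bibitem{Sunukjian}
N.~Sunukjian, \emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015), no.~17, 7950--7978.

\bibitem{Szucs2}
A.~Sz\H{u}cs, \emph{Note on double points of immersions}, Manuscripta Math. \textbf{76} (1992), 251--256.

\bibitem{Szucs}
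A.~Sz\H{u}cs, \emph{On the singularities of hyperplane projections of immersions}, Bull. London Math. Soc. \textbf{32} (2000), 364--374.

\bibitem{Tanabe}
M.~Tanabe, \emph{Thom polynomials relative to prescribed maps around the boundary}, arXiv:2603.15010.

\bibitem{Wall}
C.~T.~C. Wall, \emph{All 3-manifolds imbed in 5-space}, Bull. Amer. Math. Soc. \textbf{71} (1965), 564--567.

\bibitem{Wu}
W.-T. Wu, \emph{On the immersion of $C^\infty$-3-manifolds in a Euclidean space}, Sci. Sinica \textbf{13} (1964), 335--336.

\end{thebibliography}
\end{document}
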